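\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Mj}{\mathfrak M}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bz}{\bm{z}}
\newcommand{\half}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Moments of zeta along polynomial progressions]{Exact lower bounds for moments of the Riemann zeta function along polynomial progressions}
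\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_0=0$, and let $P_1,\dots,P_m$ be integer polynomials of distinct positive degrees that vanish at zero. We study the shifted moments
\[
\int_T^{2T}\prod_{j=0}^m|\zeta(\half+i(t+P_j(h)))|^2\,dt ,
\]
where $m$ is arbitrary and the shifts range in size from a power of $\log T$ up to $T/2$. We prove unconditionally that, for almost all integers $h$, this moment is at least the full main term predicted by Conrey, Farmer, Keating, Rubinstein and Snaith, with an error that saves a power of the range of $h$. On the Riemann hypothesis the inequality becomes an asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction}

Given real shifts $\ba=(\alpha_0,\dots,\alpha_m)$ with $|\alpha_j|\le T/2$, we consider the integral
\[
M_{\ba}(T)=\int_T^{2T}\prod_{j=0}^m|\zeta(\half+i(t+\alpha_j))|^2\,dt .
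\]
Moments of this kind, with arbitrary exponents, were introduced by Chandee \cite{Chandee}, who proved conditional upper bounds and, for integer exponents and small shifts, unconditional lower bounds. After work of Ng, Shen and Wong \cite{NSW}, Curran \cite{CurranUpper,CurranLower} determined their order of magnitude on the Riemann hypothesis. In the case above his result reads
\begin{equation}\label{eq:curran}
M_{\ba}(T)\asymp T(\log T)^{m+1}\prod_{j<k}|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)|^2 .
\end{equation}
Durkan, Karak and Mahatab \cite{DKM} have extended the conditional lower bound to Dedekind zeta functions.

One would like to replace \eqref{eq:curran} by the asymptotic formula conjectured by Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}. Such formulas are known for $m\le1$, by work of Ingham \cite{Ingham}, Motohashi \cite{Motohashi} and Kovaleva \cite{Kovaleva}. For $m\ge2$ even a lower bound with the conjectured constant is difficult. For the sixth moment without shifts, where the conjectured constant is $42$, Durkan and Page \cite{DP} obtained $34.4$ and Wang \cite{Wang} has reached $41.8$. We prove the lower bound with the whole conjectured main term, for every $m$ and with no hypothesis, for almost all shifts in a polynomial progression.

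We first write down this main term. The \emph{height} of a positive rational $r=a/b$ in lowest terms is $H(r)=ab$. When every $\Re z_j>0$, let
\[
\Sg(\bz;\ba)=\sum_{r_0r_1\cdots r_m=1}\ \prod_{j=0}^m\frac{r_j^{i\alpha_j}}{H(r_j)^{1/2+z_j}},
\]
the sum being over positive rationals. Comparing Euler factors gives
\begin{equation}\label{eq:euler}
\Sg(\bz;\ba)=A(\bz;\ba)\prod_{j\ne k}\zeta(1+z_j+z_k+i(\alpha_j-\alpha_k)).
\end{equation}
For $\Re z_j\ge-1/5$ the Euler factors of $A$ are $1+O_m(p^{-6/5})$, so $A$ is holomorphic and bounded there, uniformly in $\ba$. For distinct shifts define
\[
\MM_{\ba}(T)=\int_T^{2T}\prod_{j=0}^m\Big(\log\frac{t+\alpha_j}{2\pi}+2\gamma+\frac{\partial}{\partial z_j}\Big)\Sg(\bz;\ba)\Big|_{\bz=0}\,dt ,
\]
where $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
Let $m\ge1$, let $P_0=0$, and let $P_1,\dots,P_m\in\Z[y]$ vanish at zero and have degrees $1\le d_1<\dots<d_m$. Put $\ba(h)=(P_0(h),\dots,P_m(h))$. There are constants $C,\delta>0$, depending only on the polynomials, with the following property. Let $T$ be large, and let $N\ge(\log T)^C$ be an integer such that $|P_j(h)|\le T/2$ for all $j$ and all $1\le h\le N$.
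\begin{enumerate}
\item[(i)] For all but at most $N^{1-\delta}$ integers $1\le h\le N$,
\[
M_{\ba(h)}(T)\ge\MM_{\ba(h)}(T)-TN^{-\delta}.
\]
\item[(ii)] If the Riemann hypothesis is true, then for the same $h$,
\[
|M_{\ba(h)}(T)-\MM_{\ba(h)}(T)|\le TN^{-\delta}.
\]
If $N\ge T^\eta$ for a fixed $\eta>0$, the Lindel\"of hypothesis suffices.
\end{enumerate}
\end{theorem}

The quantity $\MM_{\ba}(T)$ is the sum of the $2^{m+1}$ terms in the recipe of \cite{CFKRS} in which a shift is exchanged only with that of its own complex conjugate. The other terms of the recipe oscillate rapidly in $t$ at our shifts. If the $\alpha_j$ are at mutual distance at least $1$, then
\begin{equation}\label{eq:leading}
\MM_{\ba}(T)\sim A(\bm 0;\ba)\,T(\log T)^{m+1}\prod_{j<k}|\zeta(1+i(\alpha_j-\alpha_k))|^2 .
\end{equation}
Indeed $A(\bm0;\ba)\asymp1$, because each Euler factor of $\Sg(\bm0;\ba)$ is the integral of a product of Poisson kernels. Also, the Vinogradov--Korobov estimates show that the $n$th derivative of $\log\zeta$ at $1+i\tau$ is $o((\log T)^n)$ for $1\le|\tau|\le T$. Thus Theorem \ref{thm:main} identifies the constant in \eqref{eq:curran}, together with all lower order terms. Since the exceptional set saves a power, it applies for instance to the shifts $0,p,p^2,\dots,p^m$ for almost all primes $p\le(T/2)^{1/m}$.

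\begin{rmk}
The theorem falls short of the conjecture in \cite{CFKRS}. It says nothing about a prescribed $h$ or about bounded shifts, and it does not allow the general real exponents of \cite{CurranLower}. The upper bound also remains conditional. For the unconditional state of upper bounds beyond the fourth moment, see de Faveri and Pandey \cite{dFP}.
\end{rmk}

If the $m$ shifts were averaged independently, the average would factor and low moments of zeta would suffice. Here there is only one parameter, however large $m$ is. The situation resembles that of polynomial patterns in the primes \cite{TZ}, and our main tool comes from additive combinatorics. It is the multilinear Weyl inequality of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}, which builds on work of Peluse and Prendiville \cite{PP}, Peluse \cite{Peluse}, and Krause, Mirek and Tao \cite{KMT}. A direct application would need bounds for high moments of zeta. We avoid them by letting $|\zeta|^2$ act as a majorant for its own truncation. This is in the spirit of the transference principle of Green and Tao \cite{GT} and the densification argument of Conlon, Fox and Zhao \cite{CFZ}.

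To describe the argument we need some notation. Write
\[
f(t)=|\zeta(\half+it)|^2,\qquad \LL=\log T,\qquad Q=\lfloor N^{1/(12m^2)}\rfloor .
\]
Our hypotheses imply $N\ll T$, so $Q\ll T^{1/(12m^2)}$. For real functions on $[T/2,5T/2]$ put
\[
\Lambda_h(g_0,\dots,g_m)=\frac1T\int_T^{2T}\prod_{j=0}^mg_j(t+P_j(h))\,dt,\qquad
\|g\|_p=\Big(\frac1T\int_{T/2}^{5T/2}|g(t)|^p\,dt\Big)^{1/p},
\]
and abbreviate $\Lambda_h(g,\dots,g)$ to $\Lambda_h(g)$. Thus $M_{\ba(h)}(T)=T\Lambda_h(f)$. We write $\E_{h\le N}$ for the average over $h=1,\dots,N$.

Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Our model for $f$ is the real function
\[
f^\sharp(t)=\sum_r\psi\Big(\frac{H(r)}Q\Big)\Big(\log\frac{t}{2\pi H(r)}+2\gamma\Big)\frac{r^{it}}{\sqrt{H(r)}} ,
\]
whose coefficients are those of the twisted second moment \cite{BCH}. The proof rests on three propositions. The first lets us replace one copy of $f$ by $f^\sharp$ when the other entries are bounded.

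\begin{prop}\label{prop:replace}
There is a $\kappa>0$, depending only on the polynomials, such that the following holds. If $0\le\nu\le m$ and the $g_j$ are measurable with $|g_j|\le1$, then
\[
\E_{h\le N}\big|\Lambda_h(g_0,\dots,g_{\nu-1},f-f^\sharp,g_{\nu+1},\dots,g_m)\big|\ll Q^{-\kappa}.
\]
\end{prop}

The second replaces all the copies at once, provided $f$ is first truncated. Set
\[
V=Q^{\kappa/(3m+1)},\qquad B=V^{1/(2m)},\qquad f_V=\min(f,V).
\]

\begin{prop}\label{prop:trunc}
We have
\[
\E_{h\le N}\big|\Lambda_h(f_V)-\Lambda_h(f^\sharp)\big|\ll B^{-1/2}.
\]
\end{prop}

The third evaluates the moment of the model.

\begin{prop}\label{prop:model}
There is a $\delta_1>0$, depending only on the polynomials, such that for $\sqrt N\le h\le N$,
\[
\Lambda_h(f^\sharp)=T^{-1}\MM_{\ba(h)}(T)+O(N^{-\delta_1}).
\]
\end{prop}

Since $B$ is comparable to a fixed power of $N$, Markov's inequality and the last two propositions give a $\delta_2>0$ such that
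\begin{equation}\label{eq:truncasymp}
\Lambda_h(f_V)=T^{-1}\MM_{\ba(h)}(T)+O(N^{-\delta_2})
\end{equation}
for all but $O(N^{1-\delta_2})$ integers $h\le N$. This asymptotic formula is unconditional, and part (i) of Theorem \ref{thm:main} follows because $f\ge f_V\ge0$. Moreover $f-f_V\le f^2/V$, so H\"older's inequality gives
\[
0\le\Lambda_h(f)-\Lambda_h(f_V)\le(m+1)V^{-1}\|f\|_{m+2}^{m+2}
\]
for every $h$. The last norm is $\ll\LL^{O(1)}$ on the Riemann hypothesis \cite{Sound,Harper}, and $\ll_\ve T^\ve$ on the Lindel\"of hypothesis. This gives part (ii).

All implied constants may depend on the polynomials and on $\psi$, and $T$ is always large. The constant $C$ is chosen last. As $\LL\le N^{1/C}$, we may then absorb any factor $\LL^{O(1)}$ into an arbitrarily small fixed power of $N$, and we do so without comment. We write $e(x)=e^{2\pi ix}$. Section \ref{sec:prelim} collects the tools, and the remaining sections prove the three propositions in order.

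\section{Preliminary Results}\label{sec:prelim}

We use the classical bounds $\|f\|_2^2\ll\LL^4$ and $f(t)\ll T^{2/5}$ for $t\asymp T$; see \cite[Chapters V and VII]{Titchmarsh}. We also use the fact that there are $O(Y\log 2Y)$ positive rationals of height at most $Y$. These rationals are well spaced, which gives two mean value estimates.

\begin{lemma}\label{lem:mv}
Let $Y\ge2$. For any complex numbers $a_r$ and $u_1,\dots,u_Q$,
\begin{align}
\int_{T/4}^{3T}\Big|\sum_{H(r)\le Y}a_rr^{it}\Big|^2dt&\ll(T+Y)\sum_r|a_r|^2,\label{eq:mv}\\
\sum_{H(r)\le Y}\Big|\sum_{y\le Q}u_yr^{iy}\Big|^2&\ll(Q+Y)\log Y\sum_{y\le Q}|u_y|^2.\label{eq:ls}
\end{align}
\end{lemma}

\begin{proof}
Let $r=a/b$ and $r'=a'/b'$ be distinct and of height at most $Y$. The integers $ab'$ and $a'b$ are distinct, and the smaller is at most $Y$. Hence
\begin{equation}\label{eq:spacing}
|\log r-\log r'|\ge\log(1+1/Y)\ge1/(2Y).
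\end{equation}
So \eqref{eq:mv} follows from the mean value theorem of Montgomery and Vaughan \cite{MV}. For \eqref{eq:ls}, cover the points $(\log r)/2\pi$ by $O(\log Y)$ intervals of length $1/2$. The points in each interval are $\gg1/Y$ apart modulo $1$, and we apply the large sieve \cite[Theorem 7.7]{IK} to each.
\end{proof}

The model has bounded moments of high order, since it is short.

\begin{lemma}\label{lem:moments}
For $1\le p\le12m^2$ and $\ve>0$ we have $\|f^\sharp\|_p\ll_\ve\LL Q^\ve$. Also $\|f^\sharp\|_2\ll\LL^2$.
\end{lemma}

\begin{proof}
Write $f^\sharp(t)=D_1(t)\log t+D_2(t)\LL$, where each $D_l$ has the form $\sum_{H(r)\le2Q}a_rr^{it}$ with $a_r\ll H(r)^{-1/2}$. The second claim follows from \eqref{eq:mv}.

For the first, let $K=6m^2$. Then $D_l^K$ is supported on rationals of height at most $(2Q)^K\ll T^{1/2}$. Its coefficient at a reduced fraction $a/b$ is
\[
\ll\sum_{g\le(2Q)^K}\frac{d_K(ga)d_K(gb)}{g\sqrt{ab}}\ll_\ve\frac{Q^\ve}{\sqrt{ab}} .
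\]
Now \eqref{eq:mv} gives $\|D_l\|_{2K}\ll_\ve Q^\ve$.
\end{proof}

Next we expand $f-f^\sharp$ in the frequencies $\log r$. This is a standard approximate functional equation, arranged by reduced fractions as in Li and Radziwi{\l}{\l} \cite{LR}.

\begin{lemma}\label{lem:afe}
For $T/4\le t\le4T$,
\[
f(t)-f^\sharp(t)=\sum_r\Big(1-\psi\Big(\frac{H(r)}Q\Big)\Big)c_t(r)r^{it}+O(T^{-1/3}),
\]
where, for any $\sigma>0$,
\[
c_t(r)=\frac{1}{\sqrt{H(r)}}\cdot\frac1{\pi i}\int_{(\sigma)}\zeta(1+2s)\Big(\frac t{2\pi H(r)}\Big)^se^{s^2}\frac{ds}s .
\]
\end{lemma}

\begin{proof}
Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The product $\xi(\half+s+it)\xi(\half+s-it)$ is even in $s$. Integrate it against $e^{s^2}/s$ on $\Re s=3/5$ and move the line to $\Re s=-3/5$. The poles at $s=\pm\frac12\pm it$ are negligible because of the Gaussian factor, and so is the range $|\Im s|>t^{1/3}$.

In the remaining range, Stirling's formula shows that the gamma factors, divided by their value at $s=0$, equal $(t/2\pi)^s(1+O(|s|^2/t))$. Hence
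\[
f(t)=\frac1{\pi i}\int_{(3/5)}\zeta(\half+s+it)\zeta(\half+s-it)\Big(\frac t{2\pi}\Big)^se^{s^2}\frac{ds}s+O(T^{-2/5}).
\]
The product of the two zeta functions is $\zeta(1+2s)\sum_rr^{it}H(r)^{-1/2-s}$, so the first term on the right is $\sum_rc_t(r)r^{it}$. For $H(r)\le2Q$, moving the line in $c_t(r)$ to $\Re s=-1$ gives
\[
c_t(r)=\frac{1}{\sqrt{H(r)}}\Big(\log\frac t{2\pi H(r)}+2\gamma+O\Big(\frac{H(r)}T\Big)\Big).
\]
These errors sum to $O(Q^2/T)$, and the lemma follows.
\end{proof}

The only deep input is the multilinear Weyl inequality of \cite{KMPWW}, which we now state. Here $e_1,\dots,e_m$ is the standard basis of $\Z^m$.

\begin{theorem}[Kosz, Mirek, Peluse, Wan and Wright]\label{thm:weyl}
Let $P_1,\dots,P_m\in\Z[y]$ have degrees $1\le d_1<\dots<d_m$. Let $1<p_1,\dots,p_m<\infty$ satisfy $1/p:=\sum_l1/p_l\le1$. There is a $c>0$, depending only on the polynomials and the exponents, such that the following holds.

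Let $N,R\ge1$ and $F_l\in\ell^{p_l}(\Z^m)$. Suppose that for some $\nu$ we have $F_\nu\in\ell^2(\Z^m)$, and that the Fourier transform of $F_\nu$ in the $\nu$th variable vanishes at every frequency within $RN^{-d_\nu}$ of a fraction with denominator at most $R$. Then
\[
\Big\|\E_{h\le N}\prod_{l=1}^mF_l(x+P_l(h)e_l)\Big\|_{\ell^p_x(\Z^m)}\ll(R^{-c}+N^{-c})\prod_{l=1}^m\|F_l\|_{\ell^{p_l}(\Z^m)} .
\]
\end{theorem}

We need a version on $\Z$ in which the distinguished function is controlled only in $\ell^2$ and may sit at any point of the progression. Write $\widehat U(\theta)=\sum_nU(n)e(-n\theta)$. Let $\Mj(R)$ be the set of $\theta\in\R/\Z$ within $R/N$ of a fraction with denominator at most $R$.

\begin{lemma}\label{lem:weyl}
There is a $c\in(0,1]$, depending only on the polynomials, such that the following holds. Let $1\le R\le N$, and let $X$ be a positive integer with $|P_j(h)|\le X/2$ for all $j$ and all $h\le N$. Let $0\le\nu\le m$ and $U\in\ell^2(\Z)$. For $j\ne\nu$ let $b_j$ be supported in $[-X,X]$, with $|b_j|\le1$. Then
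\[
\Big|\E_{h\le N}\sum_{n\in\Z}U(n+P_\nu(h))\prod_{j\ne\nu}b_j(n+P_j(h))\Big|\ll X^{1/2}\big(R^{-c}\|U\|_{\ell^2}+\|\widehat U\|_{L^2(\Mj(R))}\big).
\]
\end{lemma}

\begin{proof}
If $\nu=0$, replace $n$ by $n-P_1(h)$. The progression becomes $0,-P_1,P_2-P_1,\dots,P_m-P_1$. It has the same degrees as before, and $U$ now sits at $-P_1$. So we may suppose that $\nu\ge1$, with the weaker bound $|P_j(h)|\le X$.

Split $U$ by restricting $\widehat U$ to $\Mj(R)$ and to its complement. By Cauchy--Schwarz and Plancherel, the first part contributes $O(X^{1/2}\|\widehat U\|_{L^2(\Mj(R))})$. So we may also suppose that $\widehat U$ vanishes on $\Mj(R)$.

Put $b_\nu=U$. For $x\in\Z^m$ let $|x|_*=\max_{l\ne\nu}|x_l|$, taken to be zero if $m=1$. Define
\[
F_0(x)=b_0(x_1+\dots+x_m)1_{|x|_*\le X},\qquad F_l(x)=b_l(x_1+\dots+x_m)1_{|x|_*\le2X}\quad(1\le l\le m).
\]
Then
\[
\sum_{x\in\Z^m}F_0(x)\,\E_{h\le N}\prod_{l=1}^mF_l(x+P_l(h)e_l)
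\]
is $(2X+1)^{m-1}$ times the sum to be estimated. As a function of $x_\nu$, the function $F_\nu$ is zero or a translate of $U$, so it satisfies the hypothesis of Theorem \ref{thm:weyl}.

Take $p_\nu=2$ and $p_l=2m$ for $l\ne\nu$. The exponent dual to $p$ is then $2m$. We have $\|F_\nu\|_{\ell^2}\ll X^{(m-1)/2}\|U\|_{\ell^2}$, and $\|F_l\|_{\ell^{2m}}\ll X^{1/2}$ for each of the other $m$ indices $l$, including $l=0$. H\"older's inequality and Theorem \ref{thm:weyl} therefore bound the last display by $O(R^{-c}X^{m-1/2}\|U\|_{\ell^2})$, as required.
\end{proof}

\section{Proof of Proposition \ref{prop:replace}}

We first show that $f-f^\sharp$, sampled at $Q$ points a unit apart, rarely correlates with any given sequence.

\begin{lemma}\label{lem:local}
Let $I\subset[T/2,5T/2]$ be an interval and let $F=(f-f^\sharp)1_I$. For any complex numbers $u_1,\dots,u_Q$,
\[
\int_\R\big|\E_{y\le Q}\,u_yF(t+y)\big|^2dt\ll\frac{T\LL^5}{Q}\,\E_{y\le Q}|u_y|^2 .
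\]
\end{lemma}

\begin{proof}
We may assume that $\E_{y\le Q}|u_y|^2=1$. The $t$ for which some but not all of the points $t+y$ lie in $I$ form a set of measure $O(Q)$. As $F\ll T^{2/5}$, they contribute $O(QT^{4/5})$, which is $O(T/Q)$. It therefore suffices to bound the integral over $[T/4,3T]$ with $f-f^\sharp$ in place of $F$. Pointwise errors of size $O(T^{-1/3})$ are acceptable.

Apply Lemma \ref{lem:afe}, and divide the sum into ranges $Y<H(r)\le2Y$ with $Y=Q,2Q,4Q,\dots$. One range contributes
\[
\frac1{\pi i}\int_{(\sigma)}\zeta(1+2s)\Big(\frac t{2\pi}\Big)^sD_{Y,s}(t)e^{s^2}\frac{ds}s,\qquad
D_{Y,s}(t)=\sum_{Y<H(r)\le2Y}\frac{(1-\psi(H(r)/Q))r^{it}}{H(r)^{1/2+s}} .
\]
We take $\sigma=1/\LL$ if $Y\le T$, and $\sigma=2$ if $Y>T$. In both cases
\[
\int_{(\sigma)}|\zeta(1+2s)e^{s^2}|\,\frac{1+|s|}{|s|}\,|ds|\ll\LL .
\]
For $y\le Q$ we have $(t+y)^s=t^s+O(|s|QT^{\sigma-1})$, and trivially $D_{Y,s}\ll Y^{1/2-\sigma}\log Y$. So when we evaluate at $t+y$, we may replace $(t+y)^s$ by $t^s$. The total error over all $Y$ is $O(QT^{-1/2}\LL^2)$, which is $O(T^{-1/3})$.

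By \eqref{eq:mv} and then \eqref{eq:ls}, and since $Y\ge Q$,
\begin{align*}
\int_{T/4}^{3T}\big|t^s\,\E_{y\le Q}\,u_yD_{Y,s}(t+y)\big|^2dt
&\ll\Big(\frac TY\Big)^{2\sigma}\frac{T+Y}Y\sum_{H(r)\le2Y}\big|\E_{y\le Q}\,u_yr^{iy}\big|^2\\
&\ll\Big(\frac TY\Big)^{2\sigma}\frac{(T+Y)\log Y}Q .
\end{align*}
The square roots of these bounds sum over $Y$ to $O(\LL^{3/2}(T/Q)^{1/2})$. Minkowski's inequality in $s$ and $Y$ completes the proof.
\end{proof}

We can now prove the proposition. Let $I_0=[T,2T]$, and let $I_j=[T/2,5T/2]$ for $j\ge1$. Put $G_j=g_j1_{I_j}$ for $j\ne\nu$, and $G_\nu=F=(f-f^\sharp)1_{I_\nu}$. Denote the quantity to be bounded by $\E_{h\le N}|\Lambda_h|$, so that
\[
T\Lambda_h=\int_\R\prod_jG_j(t+P_j(h))\,dt.
\]
Square this, and write the two variables of integration as $n+u$ and $n+u+\tau$, with $n\in\Z$ and $0\le u<1$. We obtain
\[
T^2\,\E_{h\le N}\Lambda_h^2=\int_{-T}^T\int_0^1\E_{h\le N}\sum_{n\in\Z}\prod_{j=0}^mb_{j,u,\tau}(n+P_j(h))\,du\,d\tau,
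\]
where $b_{j,u,\tau}(n)=G_j(n+u)G_j(n+u+\tau)$.

Apply Lemma \ref{lem:weyl} with $U_{u,\tau}=b_{\nu,u,\tau}$, $X=\lceil4T\rceil$ and $R=Q^{1/4}$. Cauchy--Schwarz in $u$ and $\tau$ then gives
\begin{equation}\label{eq:variance}
\E_{h\le N}\Lambda_h^2\ll T^{-1}\big(R^{-c}J_1^{1/2}+J_2^{1/2}\big),
\end{equation}
where
\[
J_1=\int_\R\int_0^1\|U_{u,\tau}\|_{\ell^2}^2\,du\,d\tau,\qquad
J_2=\int_\R\int_0^1\|\widehat U_{u,\tau}\|_{L^2(\Mj(R))}^2\,du\,d\tau .
\]
The fourth moment bound and Lemma \ref{lem:moments} give $\int F^2\ll T\LL^4$. Hence $J_1=(\int F^2)^2\ll T^2\LL^8$.

The set $\Mj(R)$ is a union of at most $R^2$ arcs of radius $R/N\le1/(10Q)$. On an arc with centre $\theta_0$ we have $|\E_{y\le Q}\,e(y(\theta-\theta_0))|\gg1$. So for any $U$, Plancherel's theorem gives
\[
\int_{|\theta-\theta_0|\le R/N}|\widehat U(\theta)|^2d\theta\ll\sum_n\big|\E_{y\le Q}\,e(-y\theta_0)U(n+y)\big|^2 .
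\]
The contribution of this arc to $J_2$ is therefore
\[
\ll\int_\R\int_\R\big|\E_{y\le Q}\,e(-y\theta_0)F(t'+y)F(t+y)\big|^2dt\,dt' .
\]
For each $t'$, apply Lemma \ref{lem:local} with $u_y=e(-y\theta_0)F(t'+y)$. This bounds the double integral by $O(T\LL^5Q^{-1}\int F^2)$. Summing over the arcs gives $J_2\ll T^2\LL^9Q^{-1/2}$.

Inserting both bounds in \eqref{eq:variance}, we find $\E_{h\le N}\Lambda_h^2\ll\LL^5Q^{-c/4}$. The proposition follows with $\kappa=c/10$. \qed

\section{Proof of Proposition \ref{prop:trunc}}

Let $f^\natural=f^\sharp1_{|f^\sharp|\le B}$. Since $|f^\sharp-f^\natural|\le|f^\sharp|^2/B$, H\"older's inequality and Lemma \ref{lem:moments} give
\begin{equation}\label{eq:natural}
|\Lambda_h(f^\sharp)-\Lambda_h(f^\natural)|\ll B^{-1}\|f^\sharp\|_{m+2}^{m+2}\ll B^{-1/2}
\end{equation}
for every $h$. The same lemma with $p=12m^2$ gives
\[
\|f^\sharp-f^\natural\|_1\le B^{1-p}\|f^\sharp\|_p^p\ll V^{1/(2m)-6m}\cdot V^{1/2}\le V^{-3m-1}.
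\]
Recall that $Q^{-\kappa}=V^{-3m-1}$. Proposition \ref{prop:replace} therefore shows that, for any $\nu$ and any measurable $g_j$ with $|g_j|\le V$,
\begin{equation}\label{eq:swap}
\E_{h\le N}\big|\Lambda_h(g_0,\dots,g_{\nu-1},f-f^\natural,g_{\nu+1},\dots,g_m)\big|\ll V^{-2m-1}.
\end{equation}

It remains to deal with the part of $f$ removed by the truncation. The fourth moment gives only
\begin{equation}\label{eq:tail}
\|f-f_V\|_1\le V^{-1}\|f\|_2^2\ll V^{-1}\LL^4,
\end{equation}
while the product of the other entries can be as large as $V^m$. The next lemma uses positivity to show that, after averaging over $h$, this product exceeds $2B^m=2V^{1/2}$ only on a very small set.

\begin{lemma}\label{lem:tail}
Let $0\le\nu\le m$, and suppose that each $g_j$ is either $f_V$ or $f^\natural$. Then
\[
\E_{h\le N}\big|\Lambda_h(g_0,\dots,g_{\nu-1},f-f_V,g_{\nu+1},\dots,g_m)\big|\ll V^{-1/2}\LL^4 .
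\]
\end{lemma}

\begin{proof}
For $u\in[T/2,5T/2]$ define
\[
D(u)=\E_{h\le N}\,1_{[T,2T]}(u-P_\nu(h))\prod_{j\ne\nu}\big|g_j(u-P_\nu(h)+P_j(h))\big| .
\]
Then $0\le D\le V^m$, and for every integrable $\phi$,
\begin{equation}\label{eq:dual}
\frac1T\int_{T/2}^{5T/2}\phi(u)D(u)\,du=\E_{h\le N}\Lambda_h(|g_0|,\dots,|g_{\nu-1}|,\phi,|g_{\nu+1}|,\dots,|g_m|).
\end{equation}
Let $S=\{u:D(u)>2B^m\}$ and take $\phi=1_S$. All the entries on the right of \eqref{eq:dual} then lie in $[0,V]$.

Consider an entry equal to $f_V$. As the other entries are nonnegative, replacing it by $f$ can only increase the average. By \eqref{eq:swap} we may then replace $f$ by $f^\natural$, with an error $O(V^{-2m-1})$. Finally, replacing $f^\natural$ by the constant $B$ can only increase the average again. All entries once more lie in $[0,V]$, so we may repeat this for each entry equal to $f_V$. The entries $|f^\natural|$ are already at most $B$. It follows that
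\[
2B^m\,\frac{\meas S}T\le\frac1T\int_SD(u)\,du\le B^m\,\frac{\meas S}T+O(V^{-2m-1}),
\]
and hence $\meas S\ll TV^{-2m-1}$.

Now take $\phi=f-f_V\ge0$ in \eqref{eq:dual}. Use \eqref{eq:tail} off $S$ and Cauchy--Schwarz on $S$. The quantity in the lemma is then at most
\[
2B^m\|f-f_V\|_1+V^m\|f\|_2\Big(\frac{\meas S}T\Big)^{1/2}\ll V^{-1/2}\LL^4 .\qedhere
\]
\end{proof}

To finish, expand the difference as a telescoping sum,
\[
\Lambda_h(f_V)-\Lambda_h(f^\natural)=\sum_{\nu=0}^m\Lambda_h\big(f^\natural,\dots,f^\natural,\,(f-f^\natural)-(f-f_V),\,f_V,\dots,f_V\big),
\]
where the difference occupies position $\nu$. By \eqref{eq:swap} and Lemma \ref{lem:tail}, the average over $h$ of its absolute value is $O(V^{-1/2}\LL^4)$. This is $O(B^{-1/2})$, since $V^{1/2}=B^m$. Together with \eqref{eq:natural}, this proves the proposition. \qed

\section{Proof of Proposition \ref{prop:model}}

Write $\alpha_j=P_j(h)$. For $j\ne k$, the difference $P_j-P_k$ is a nonconstant integer polynomial. As $\sqrt N\le h\le N$ and $N$ is large,
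\begin{equation}\label{eq:sep}
\tfrac12\sqrt N\le|\alpha_j-\alpha_k|\ll N^{d_m}.
\end{equation}

Expand $\Lambda_h(f^\sharp)$ as a sum over $r_0,\dots,r_m$. If $\rho=r_0\cdots r_m\ne1$, then $|\log\rho|\gg Q^{-m-1}$ by \eqref{eq:spacing}. After one integration by parts, all such terms together contribute
\[
\ll T^{-1}\LL^{m+1}Q^{m+1}\Big(\sum_{H(r)\le2Q}H(r)^{-1/2}\Big)^{m+1}\ll T^{-1/2}.
\]
Therefore
\[
\Lambda_h(f^\sharp)=\frac1T\int_T^{2T}\prod_{j=0}^m\Big(\log\frac{t+\alpha_j}{2\pi}+2\gamma+\frac\partial{\partial z_j}\Big)\Sg_Q(\bz;\ba)\Big|_{\bz=0}\,dt+O(T^{-1/2}),
\]
where $\Sg_Q$ is the series defining $\Sg$ with the weight $\prod_j\psi(H(r_j)/Q)$ inserted. By Cauchy's estimates, it suffices to find $\sigma,\delta_3>0$, depending only on the polynomials, such that
\begin{equation}\label{eq:series}
\Sg_Q(\bz;\ba)=\Sg(\bz;\ba)+O(N^{-\delta_3})\qquad\text{whenever all }|z_j|\le\sigma .
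\end{equation}

Let $0<\sigma<1/10$. The Mellin transform $\widetilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}dx$ continues to the whole plane, apart from a simple pole at $0$ with residue $1$. It decays faster than any power in vertical strips. By Mellin inversion,
\[
\Sg_Q(\bz;\ba)=\frac1{(2\pi i)^{m+1}}\int_{(1)}\cdots\int_{(1)}\Sg(\bz+\bm s;\ba)\prod_{j=0}^m\widetilde\psi(s_j)Q^{s_j}\,ds_j .
\]
We may restrict to $|\Im s_j|\le N^{1/4}$ with a negligible error.

Suppose that every $s_j$ lies in the rectangle $-\sigma\le\Re s_j\le1$, $|\Im s_j|\le N^{1/4}$. By \eqref{eq:sep}, each zeta function in the factorization \eqref{eq:euler} of $\Sg(\bz+\bm s;\ba)$ is then evaluated at a point $w$ with $\Re w\ge1-4\sigma$ and $2\le|\Im w|\ll N^{d_m}$. In particular, no pole of $\zeta$ is met. At such points Richert's bound \cite{Richert} gives
\[
\zeta(w)\ll|\Im w|^{100(4\sigma)^{3/2}}\log|\Im w| .
\]
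So $\Sg(\bz+\bm s;\ba)$ is holomorphic on this product of rectangles, and is $O(N^{K\sigma^{3/2}})$ there, with $K$ depending only on the polynomials.

Move every contour to $\Re s_j=-\sigma$. The horizontal segments are negligible. The term in which we take the residue at $s_j=0$ for every $j$ is $\Sg(\bz;\ba)$. Each other term contains at least one integral on $\Re s_j=-\sigma$, and is therefore
\[
\ll Q^{-\sigma}N^{K\sigma^{3/2}}\ll N^{-\sigma/(12m^2)+K\sigma^{3/2}} .
\]
The exponent is negative for small $\sigma$. This proves \eqref{eq:series}, and with it Proposition \ref{prop:model} and Theorem \ref{thm:main}. \qed

\end{document}
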